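\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\M{\mathrm M}
\newcommand\D{\mathcal D}
\newcommand\Sc{\mathcal S}
\newcommand\W{\mathcal W}
\newcommand\Hd{\mathcal H^{d-1}}
\newcommand\eps{\varepsilon}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator\var{var}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tp{top}

\begin{document}

\title{The perimeter of a set controls the variation of all its radial maximal functions}
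\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the centered maximal operator $\M_\varphi$ on $\R^d$, $d\ge2$, given by a radially decreasing kernel $\varphi\ge0$ with integral $1$.
We show that $\var(\M_\varphi 1_E)\le C_d\,P(E)$ for every set $E$ of finite perimeter, with a constant that does not depend on the kernel.
This proves a conjecture of Carneiro and Weigt for all characteristic functions; in these dimensions it was known for radial ones.
The bound persists if the supremum is restricted to an arbitrary set of dilations.
\end{abstract}

\section{Introduction}

The endpoint problem of Haj\l asz and Onninen \cite{HO} asks if the variation of the Hardy--Littlewood maximal function of $f$ is bounded by a multiple of the variation of $f$.
It is the case $p=1$ of Kinnunen's Sobolev bound \cite{Kin}, and it makes sense for every approximation of the identity.
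We call $\varphi:\R^d\to[0,\infty]$ a \emph{kernel} if it is radial, nonincreasing in $|x|$, and has integral $1$.
For $\varphi_t=t^{-d}\varphi(\cdot/t)$ and a nonempty set $T\subset(0,\infty)$ define
\[
\M^T_\varphi f(x)\coloneqq\sup_{t\in T}\,(|f|*\varphi_t)(x),
\qquad
\M_\varphi\coloneqq\M_\varphi^{(0,\infty)}.
\]
The centered Hardy--Littlewood operator corresponds to the normalized characteristic function of the unit ball.

On the line the problem was solved by Kurka \cite{Kur} for this kernel, and by Carneiro and Svaiter \cite{CS} for the Gauss and Poisson kernels.
Characteristic functions have been a basic test case, see \cite{BW} for the centered operator on the line and \cite{Wei} for the uncentered operator in all dimensions.
Very recently the centered Hardy--Littlewood operator was treated in the plane in \cite{OAI}, and in all dimensions by Long \cite{Lon}, who also covers convex bodies with $C^{1,\theta}$ boundary and some further kernels.

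These results concern particular kernels or classes of kernels.
Carneiro and Weigt \cite[Conjecture 1.3]{CW} conjectured that
\begin{equation}\label{eq:conj}
\var(\M_\varphi f)\le C_d\var f
\end{equation}
for all $f\in\mathrm{BV}(\R^d)$ and all kernels, with $C_d$ depending only on the dimension.
For $d=1$ they proved \eqref{eq:conj} for all characteristic functions, with $C_1=1$ \cite[Theorem 1.2]{CW}.
For $d\ge2$ they proved it for nonnegative radially decreasing functions and for radial characteristic functions.
In this article we remove the symmetry assumption from the last result.
We write $P(E)=\var 1_E$ for the perimeter of $E$.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ such that for every kernel $\varphi$, every nonempty $T\subset(0,\infty)$ and every measurable $E\subset\R^d$,
\[
\var(\M_\varphi^T1_E)\le C_d\,P(E).
\]
\end{theorem}

The kernel may be unbounded, may have infinitely many jumps, and may have arbitrarily heavy tails.
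Together with the one-dimensional result in \cite{CW} we obtain the following.

\begin{corollary}
The conjectured inequality \eqref{eq:conj} holds for all characteristic functions in all dimensions.
\end{corollary}

\begin{remark}\label{rem:three}
For general $T$ it is essential that the function takes only two values.
Let $z=10e_1$, $f=1+1_{B(z,1)}-1_{B(-z,1)}$ and $T=100\N$, and let $\varphi$ be the Hardy--Littlewood kernel.
If $t\in T$ is large and $x_1\ge|x|/2$, then $\M^T_\varphi f(x)=1+t^{-d}$ for $|x|=t$, and $\M^T_\varphi f(x)=1$ for $|x|=t+50$.
Integrating along rays gives $\var(\M^T_\varphi f)=\infty$.
\end{remark}

\begin{remark}
We make no claim about \eqref{eq:conj} for general functions.
Our constant is also not explicit.
For radial sets its optimal order is $\sqrt d\log d$ by \cite{CW}, and we do not know if this order is correct in Theorem \ref{thm:main}.
\end{remark}

Let us describe the proof.
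A blow-up argument shows that at most locations and scales $E$ is close to a half-space, to $\emptyset$ or to $\R^d$.
Near a half-space all averages increase in a common direction, and we can integrate by parts.
The difficulty comes from small pieces of $E$ or of its complement.
A piece of diameter $\eps$ at distance $r$ can contribute $\eps^{d-1}r^{-d}$ to the gradient, and the integral of this quantity diverges logarithmically.
One cannot argue that optimal spheres avoid the piece, since the optimal dilation may be dictated by another part of the kernel.
Instead we show that along a ray the maximal function can rarely profit from the piece.
The contribution of the piece is monotone along the ray, while the rest of the set contributes an almost affine function.
This gains a power of $\eps/r$.
Monotonicity away from the support is also the starting point of \cite{BW,CW}.

In Section \ref{sec:prelim} we decompose the set.
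In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{sec:isolated} and \ref{sec:packing}.

\section{Preliminaries}\label{sec:prelim}

For the standard facts on sets of finite perimeter we refer to \cite[Chapter 3]{AFP}.

\subsection{Averages}

Throughout $d\ge2$, and $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $d$.
We write $|\cdot|$ for Lebesgue measure and $\var g=|Dg|(\R^d)$.
Balls are open, and $\lambda B$ is the concentric dilate of $B$.
We fix a Borel set $E$ with $P(E)<\infty$ and put $f=1_E$.
By the isoperimetric inequality, $E$ or its complement has finite measure.

Let $A_rg(x)$ be the average of $g$ over $B(x,r)$, and set
\[
V_r(x)\coloneqq\frac1{|B(x,r)|}\int_{\partial B(x,r)}f(y)\frac{y-x}r\intd\Hd(y).
\]
The function $A_rf$ is Lipschitz and $\nabla A_rf=V_r$ almost everywhere.
We have $|V_r|\le d/r$ and $\int|V_r|\le P(E)$, and $V_r$ does not change if a constant is subtracted from $f$.
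Only countably many radii will occur.
Hence for almost every $x$ a given Lebesgue null set is $\Hd$-negligible on all relevant spheres $\partial B(x,r)$, and we discard the other $x$ without comment.

Let $\D_k$ be the family of half-open dyadic cubes of side $2^k$, and let $Q_k(x)\in\D_k$ contain $x$.
A cube $Q$ has side $\ell(Q)$, center $z_Q$ and parent $\hat Q$.
By convexity, $\Hd(Q\cap\partial B)\le2d\,\ell(Q)^{d-1}$ for every ball $B$.

\subsection{Flat cubes}

Put $K=1000d$ and $B_Q=B(z_Q,K\ell(Q))$.
We choose a small $\kappa\in(0,1/100)$, then $q\in\N$ with $K2^{-q}\le\kappa$, and finally a small $\delta>0$.
All of them depend only on $d$.

\begin{definition}
A dyadic cube $Q$ is \emph{flat} if there is an open half-space $H$ with
\[
|(E\triangle H)\cap B_Q|\le\delta\,\ell(Q)^d,
\]
and \emph{rough} otherwise.
For each flat cube we fix one such half-space $H_Q$, with inner unit normal $\nu_Q$.
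A flat cube is \emph{full} if $\frac14B_Q\subset H_Q$, \emph{empty} if $\frac14B_Q\cap H_Q=\emptyset$, and \emph{crossed} otherwise.
Full and empty cubes are the two \emph{types} of \emph{pure} cubes, and we set $c_Q=1$ and $c_Q=0$ for them, respectively.
Rough and crossed cubes are called \emph{boundary cubes}.
\end{definition}

\begin{lemma}\label{lem:flat}
If $\delta$ is small enough, then the following hold.
\begin{enumerate}
\item
If $|B_Q\setminus E|\le\delta\ell(Q)^d$ then $Q$ is full, and if $|B_Q\cap E|\le\delta\ell(Q)^d$ then $Q$ is empty.
\item
Let $Q$ be pure and $Q'$ be flat, with $\ell(Q')=\ell(Q)/2$ and $|z_Q-z_{Q'}|\le K\ell(Q)/12$.
Then $Q'$ is pure of the same type as $Q$.
\item
Let $Q\in\D_k$ be flat, and let $y\in\frac12B_Q$ satisfy $\dist(y,\partial H_Q)\ge\kappa2^k$.
If $Q'=Q_{k-q}(y)$ is flat, then it is pure with $c_{Q'}=1_{H_Q}(y)$.
\item
If $Q,Q'\in\D_k$ are crossed and $|z_Q-z_{Q'}|\le K2^k/4$, then $|\nu_Q-\nu_{Q'}|\le\kappa$.
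\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the cube is flat, and $H_Q$ misses, respectively covers, at most $2\delta\ell(Q)^d$ of the volume of $B_Q$.
This determines its type.

In the other cases $|(H_Q\triangle H_{Q'})\cap B_Q\cap B_{Q'}|\le2\delta\ell(Q)^d$.
In (ii) and (iii) the ball $\frac13B_{Q'}$ lies in $B_Q$ and on one side of $\partial H_Q$.
If the conclusion failed, then a cap of this ball of height $K\ell(Q')/12$ would lie in $H_Q\triangle H_{Q'}$.
In (iv) we have $\frac34B_Q\subset B_{Q'}$, and $\partial H_Q$ meets $\frac14B_Q$.
If the conclusion failed, then $H_Q\triangle H_{Q'}$ would cover a proportion of $\frac34B_Q$ bounded below in terms of $d$ and $\kappa$.
Both are impossible for small $\delta$.
\end{proof}

By (i), all large cubes are pure and each $\D_k$ contains finitely many boundary cubes.
Moreover, for almost every $y$ all small cubes $Q\ni y$ are pure with $c_Q=f(y)$.

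\subsection{Trees}

We group the boundary cubes by a stopping time in the spirit of the corona decomposition of David and Semmes \cite{DS}.
Going from large to small cubes, we assign to each boundary cube $Q$ a boundary cube $\tp Q\supset Q$.
Call $Q$ \emph{turning} if $Q$ and $\hat Q$ are crossed and $|\nu_Q-\nu_{\tp\hat Q}|>\kappa$.
We set $\tp Q=\tp\hat Q$ if $Q$ and $\hat Q$ are crossed and there is no turning cube $Q'$ with $\ell(Q')=\ell(Q)$ and $|z_Q-z_{Q'}|\le3K\ell(Q)$.
Otherwise we set $\tp Q=Q$.

Let $\Sc$ be the family of all tops.
It contains all rough cubes.
If $Q$ is crossed, then all cubes between $Q$ and $\tp Q$ are crossed and have the same top, and $|\nu_Q-\nu_{\tp Q}|\le\kappa$.

\begin{proposition}\label{prop:packing}
If $\delta$ is small enough, then $\sum_{S\in\Sc}\ell(S)^{d-1}\lesssim P(E)$.
\end{proposition}

We prove this in Section \ref{sec:packing}.

\begin{lemma}\label{lem:count}
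For $S\in\Sc$, the number of $Q\in\D_k$ with $\tp Q=S$ is $\lesssim(2^{-k}\ell(S))^{d-1}$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the centers of two such cubes with $|z-z'|>\sqrt d\,2^{k+q}$.
Let $R$ be the smallest dyadic cube containing $z$ with $\sqrt d\,\ell(R)\ge|z-z'|$.
Then $R\subset S$ and $2^{k+q}\le\ell(R)\le2|z-z'|$.
The cube $R$ is crossed, and so are the cubes of side $2^{-q}\ell(R)$ containing $z$ and $z'$.
By Lemma \ref{lem:flat}(iii) both points lie within $\kappa\ell(R)$ of $\partial H_R$.
Hence $|\langle z-z',\nu_S\rangle|\le5\kappa|z-z'|$, and their projections onto $\nu_S^\perp$ have distance at least $|z-z'|/2$.
Therefore each ball of radius $2^k$ in $\nu_S^\perp$ contains the projections of boundedly many centers.
\end{proof}

For $S\in\Sc$ let $\ell^*(S)$ be the side of the smallest boundary cube that strictly contains $S$, with $\ell^*(S)=\infty$ if there is none.
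For a flat cube $Q$ set
\[
Z_Q\coloneqq\bigl\{y\in(E\triangle H_Q)\cap\tfrac1{13}B_Q:\ \dist(y,\partial H_Q)\ge\kappa\ell(Q)\bigr\}.
\]
If $Q$ is pure, this is just $\{f\ne c_Q\}\cap\frac1{13}B_Q$.

\begin{lemma}\label{lem:cover}
Let $Q\in\D_k$ be flat.
Almost every $y\in Z_Q$ lies in a rough cube $S$ with $\ell(S)<2^k$ and the following property.
\begin{enumerate}
\item
If $Q$ is crossed, then $2^{k-q}<\ell^*(S)\le2^{k+1}$.
\item
If $Q$ is pure, then $\ell^*(S)\ge2^k$.
Moreover, $y$ lies in a pure cube $W$ of the type opposite to $Q$ such that $\hat W$ is a boundary cube and $\tp\hat W\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $Q_{k-q}(y)$ in case (i), and from $Q_{k-1}(y)$ in case (ii).
By Lemma \ref{lem:flat} this cube is rough, or pure with value $1-f(y)$.
A child of a pure cube is rough or pure of the same type, and the small cubes containing $y$ have value $f(y)$.
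So on descending towards $y$ we meet a first rough cube $S$.
This gives the lower bounds on $\ell^*(S)$.

In case (i) the cube $Q_{k+1}(y)$ is not pure, by Lemma \ref{lem:flat}(ii) and since $Q$ is crossed.
In case (ii) let $W\subset S$ be the largest pure cube with $y\in W$ and $c_W=f(y)$.
Its parent cannot be pure of either type, and $\tp\hat W\subset S$ because $S$ is a top.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By the layer cake formula there is a probability measure $\pi$ on $(0,\infty)$ with
\[
u_t\coloneqq f*\varphi_t=\int A_{\rho t}f\intd\pi(\rho).
\]
For each $x$ the map $r\mapsto A_rf(x)$ is bounded and continuous, and the variation is lower semicontinuous under bounded pointwise convergence.
We may therefore first exhaust a countable dense subset of $T$ by finite sets, and then approximate $\pi$ weakly.
So from now on $T$ is finite and $\pi$ has finite support.

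Then $g\coloneqq\max_{t\in T}u_t$ is Lipschitz and $0\le g\le1$.
Let $t(x)$ be the smallest maximizer at $x$.
For almost every $x$ we have
\[
\nabla g(x)=\int V_{\rho t(x)}(x)\intd\pi(\rho),
\qquad
|\nabla g(x)|\le\theta(x)\coloneqq\int|V_{\rho t(x)}(x)|\intd\pi(\rho).
\]
Since finitely many radii occur, $\int\theta<\infty$.
We will show that $\int\theta\lesssim P(E)$.
In a crossed cube the vectors $V_r$ essentially lie in a cone.

\begin{lemma}\label{lem:cone}
If $\kappa$ is small enough, then there is a $C_0=C_0(d)$ with the following property.
If $Q\in\D_k$ is crossed, $x\in Q$, $2^{k-1}<r\le2^k$ and $e$ is a unit vector with $|e-\nu_Q|\le3\kappa$, then
\[
|V_r(x)|-C_0\langle e,V_r(x)\rangle\lesssim r^{-d}\,\Hd(Z_Q\cap\partial B(x,r)).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $1_{H_Q}$ on $Z_Q$ changes $V_r(x)$ by at most a multiple of the right-hand side.
So assume that on the sphere $f=1_{H_Q}$ outside the $2\kappa r$-neighborhood of $\partial H_Q$.

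If $\dist(x,H_Q)\ge r/2$, then all $y$ on the sphere with $f(y)=1$ satisfy $\langle y-x,e\rangle\ge r/4$.
Hence $|V_r(x)|\le4\langle e,V_r(x)\rangle$.
If $\dist(x,\R^d\setminus H_Q)\ge r/2$, we argue in the same way with $f-1$.
In the remaining case the half-space contributes $c\,\nu_Q/r$ to $V_r(x)$, with $c$ bounded below in terms of $d$.
The neighborhood of $\partial H_Q$ contributes at most $C(d)\kappa/r$.
For small $\kappa$ we get $\langle e,V_r(x)\rangle\ge c/(2r)$, while $|V_r(x)|\le d/r$.
\end{proof}

By Proposition \ref{prop:packing} we have $\sum_{S\in\Sc}|S|<\infty$, so almost every $x$ lies in finitely many tops.
Set $e(x)=\nu_S$ if the smallest top $S\ni x$ exists and is crossed, and $e(x)=0$ otherwise.
Then $e=\sum_{S\in\Sc}b_S1_S$ almost everywhere, with vectors $|b_S|\le2$.
By the divergence theorem $|\int_S\nabla g|\le2d\,\ell(S)^{d-1}$, and thus
\begin{equation}\label{eq:parts}
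\Bigl|\int\langle e,\nabla g\rangle\Bigr|\lesssim P(E).
\end{equation}
Proposition \ref{prop:packing} also shows that $\int h\lesssim P(E)$ for
\[
h\coloneqq\sum_{S\in\Sc}\frac{1_S}{\ell(S)}
+\sum_{S\in\Sc,\ \ell^*(S)<\infty}\frac{\ell(S)^{d-1}}{\ell^*(S)^d}\,1_{B(z_S,2^qK\ell^*(S))}.
\]

For a pure $Q\in\D_k$ and $m\ge1$, let $\W(Q,m)$ consist of the pure cubes $W\in\D_{k-m}$ of the opposite type such that $\dist(W,Q)\le2^k$ and $\hat W$ is a boundary cube with $\ell(\tp\hat W)\le2^k$.
For other $Q$ let $\W(Q,m)=\emptyset$.
Put
\[
N(Q,m)\coloneqq\#\W(Q,m),
\qquad
G_{k,m}\coloneqq2^{(k-m)(d-1)-kd}.
\]
A given top arises as $\tp\hat W$ for at most $m$ values of $k$.
Hence Lemma \ref{lem:count} and Proposition \ref{prop:packing} give
\begin{equation}\label{eq:total}
\sum_{k\in\Z}\sum_{Q\in\D_k}N(Q,m)\,G_{k,m}|Q|\lesssim mP(E).
\end{equation}

We claim that for almost every $x$, with $2^{k-1}<r\le2^k$ and $Q=Q_k(x)$,
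\begin{multline*}
|V_r(x)|-C_0\langle e(x),V_r(x)\rangle\\
\lesssim h(x)+\sum_{m\ge1}G_{k,m}\,\#\{W\in\W(Q,m):W\cap\partial B(x,r)\ne\emptyset\}.
\end{multline*}
If $x$ lies in a top of side at most $2^k$, this follows from $|V_r|\le d/r$.
Otherwise $Q$ is crossed or pure.
If $Q$ is crossed, then $\tp Q$ is the smallest top containing $x$, and we use Lemmas \ref{lem:cone} and \ref{lem:cover}(i).
If $Q$ is pure, we subtract $c_Q$ from $f$ and use Lemma \ref{lem:cover}(ii).

For $x\in Q\in\D_k$ and $W\in\W(Q,m)$ define
\begin{align*}
p_W(x)&\coloneqq\pi\bigl\{\rho:2^{k-1}<\rho t(x)\le2^k,\ W\cap\partial B(x,\rho t(x))\ne\emptyset\bigr\},\\
F_{Q,m}(x)&\coloneqq G_{k,m}\sum_{W\in\W(Q,m)}p_W(x).
\end{align*}
We integrate the claim with $r=\rho t(x)$ in $\rho$ and $x$.
By \eqref{eq:parts} we obtain
\begin{equation}\label{eq:reduction}
\int\theta\lesssim P(E)+\sum_{m\ge1}\sum_Q\int_QF_{Q,m}.
\end{equation}
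In view of \eqref{eq:total}, it remains to gain a factor that decays in $m$.
When $N(Q,m)$ is large this follows by counting pairs, as in C\'ordoba's $L^2$ argument \cite{Cor}.

\begin{lemma}\label{lem:many}
For $Q\in\D_k$ we have $\int_QF_{Q,m}\lesssim N(Q,m)^{1-1/(2d)}G_{k,m}|Q|$.
\end{lemma}

\begin{proof}
Write $N=N(Q,m)$ and $\eps=2^{k-m}$.
Let $n(x)$ be the largest number of cubes of $\W(Q,m)$ that meet one sphere centered at $x$.
If distinct cubes $W,W'$ meet such a sphere and $x\in Q$, then
\[
\bigl||x-z_W|^2-|x-z_{W'}|^2\bigr|\lesssim\eps2^k.
\]
This confines $x$ to a slab, which meets $Q$ in measure $\lesssim|Q|\,\eps/|z_W-z_{W'}|$.
The $j$th closest center to $z_W$ is at distance $\gtrsim j^{1/d}\eps$.
Hence
\[
\int_Qn^2\lesssim|Q|N\sum_{j=1}^Nj^{-1/d}\lesssim|Q|N^{2-1/d}.
\]
Now use $F_{Q,m}\le G_{k,m}n$ and the Cauchy--Schwarz inequality.
\end{proof}

When $N(Q,m)$ is small, we need to measure how much boundary there is at nearby scales.
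For integers $a<b$ and $s=2^a$ define the measure
\begin{equation}\label{eq:beta}
\begin{split}
\beta_{a,b}\coloneqq{}&
\sum_{\substack{R\in\D_a\text{ boundary cube}\\ \ell(\tp R)<2^b}}s^{d-1}\delta_{z_R}
+\sum_{\substack{S\in\Sc\\ \ell(S)\le2^b}}\ell(S)^{d-1}\min\Bigl\{1,\frac{\ell(S)}s\Bigr\}\delta_{z_S}\\
&+\sum_{\substack{S\in\Sc\\ s\le\ell^*(S)\le2^{b+1}}}\ell(S)^{d-1}\delta_{z_S},
\end{split}
\end{equation}
where $\delta_z$ is the Dirac mass at $z$.
Abbreviate
\[
\beta^{k,m}\coloneqq\beta_{k-2m,\,k+(d+1)m},
\qquad
\Lambda_m\coloneqq2^{m/(40d)}.
\]
By Lemma \ref{lem:count}, each top $S$ contributes $\lesssim m\ell(S)^{d-1}$ to the sum of the total masses over $k$, so that
\begin{equation}\label{eq:betasum}
\sum_{k\in\Z}\beta^{k,m}(\R^d)\lesssim mP(E).
\end{equation}
We call $Q\in\D_k$ \emph{$m$-isolated} if
\[
\beta^{k,m}(B(z_Q,r))\le\Lambda_mG_{k,m}\,r^d\qquad\text{for all }r\ge2^k.
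\]
The following estimate is the core of the proof.

\begin{proposition}\label{prop:isolated}
Let $m$ be large enough in terms of $d$, let $Q\in\D_k$ be $m$-isolated and let $W\in\W(Q,m)$.
Then
\[
\int_{Q\cap\{\theta\le\Lambda_mG_{k,m}\}}p_W\lesssim\Lambda_m^{-1}|Q|.
\]
\end{proposition}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_0$ be large.
By \eqref{eq:total}, the terms with $m<m_0$ in \eqref{eq:reduction} sum to $\lesssim m_0^2P(E)$.
For $m\ge m_0$ we divide the cubes into three classes.

The cubes with $N(Q,m)>\Lambda_m^{1/2}$ contribute $\lesssim m\Lambda_m^{-1/(4d)}P(E)$, by Lemma \ref{lem:many} and \eqref{eq:total}.

Next, consider the cubes with $N(Q,m)\le\Lambda_m^{1/2}$ that are not $m$-isolated.
On such a cube $Q\in\D_k$ we have $F_{Q,m}\le\Lambda_m^{1/2}G_{k,m}$, and the maximal function of $\beta^{k,m}$ is $\gtrsim\Lambda_mG_{k,m}$.
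By the weak type $(1,1)$ inequality and \eqref{eq:betasum}, these cubes contribute $\lesssim m\Lambda_m^{-1/2}P(E)$.

Finally, consider the $m$-isolated cubes with $N(Q,m)\le\Lambda_m^{1/2}$.
The points with $\theta\le\Lambda_mG_{k,m}$ contribute $\lesssim m\Lambda_m^{-1}P(E)$, by Proposition \ref{prop:isolated} and \eqref{eq:total}.
At the other points
\[
F_{Q,m}(x)\le\Lambda_m^{-1/2}\theta(x)\,\pi\{\rho:2^{k-1}<\rho t(x)\le2^k\},
\]
and the last factors sum to $1$ over $k$.

Altogether
\[
\int\theta\lesssim m_0^2P(E)+\sum_{m\ge m_0}\Lambda_m^{-1/2}\int\theta.
\]
Since $\int\theta<\infty$, we can absorb the last term by choosing $m_0$ large in terms of $d$.
Thus $\var g\le\int\theta\lesssim P(E)$.
\end{proof}

\section{Isolated cubes}\label{sec:isolated}

In this section we prove Proposition \ref{prop:isolated}.

\subsection{A lemma on the line}

An envelope of functions that are affine up to a small decreasing part cannot often pass through a steep step.
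The proof sums the maximality inequalities along a cycle, as in the theory of cyclical monotonicity.

\begin{lemma}\label{lem:line}
Let $0<\eps\le U$, $L\ge0$, $n\ge1$ and $l,w>0$.
Let $X$ be a measurable subset of an interval of length $nl$.
Suppose that for every $x\in X$ we are given a function
\[
v_x(\tau)=c_x+\alpha_x\tau+\psi_x(\tau),
\]
where $|\alpha_x|\le L$ and $\psi_x$ is nonincreasing with values in $[0,U]$.
Suppose that for all $x,y\in X$,
\[
\psi_x(x-w)-\psi_x(x)\ge\eps,
\qquad
v_x(x)\ge v_y(x)-\eps/2.
\]
Then $|X|\lesssim(w/\eps)(nU+lL)$.
\end{lemma}

\begin{proof}
Let $x<y$ be in $X$.
Adding the inequalities $v_x(x)\ge v_y(x)-\eps/2$ and $v_y(y)\ge v_x(y)-\eps/2$ gives
\[
(\alpha_x-\alpha_y)(y-x)\le2U.
\]
Cover $X$ by at most $2n$ consecutive intervals $I_j$ of length $l$, and ignore those that miss $X$.
Let $\alpha_j^+$ and $\alpha_j^-$ be the supremum and infimum of $\alpha_x$ over $X\cap I_j$.
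Then $\alpha_j^+\le\alpha_{j'}^-+2U/l$ for $j'\ge j+2$.
Summing separately over even and odd $j$, we get
\begin{equation}\label{eq:slopes}
\sum_j(\alpha_j^+-\alpha_j^-)\le4L+4nU/l.
\end{equation}

Let $x_1<\dots<x_N$ be a maximal $w$-separated subset of $X\cap I_j$, and write $v_i=v_{x_i}$.
Then
\[
v_i(x_i)\ge v_{i+1}(x_i)-\eps/2\ge v_{i+1}(x_{i+1})+\eps/2-\alpha_j^+(x_{i+1}-x_i)
\]
for $i<N$, and
\[
v_N(x_N)\ge v_1(x_N)-\eps/2\ge v_1(x_1)-U-\eps/2+\alpha_j^-(x_N-x_1).
\]
The sum of these inequalities is $(N-2)\eps/2\le U+l(\alpha_j^+-\alpha_j^-)$.
Since $|X\cap I_j|\le2wN$, the claim follows from \eqref{eq:slopes}.
\end{proof}

\subsection{Large radii}

On large balls we replace $f$ by a mollification.
The next lemma says that the gradient of the mollification has essentially no cancellation.

\begin{lemma}\label{lem:large}
Let $a<b$ be integers, $s=2^a$, $\beta=\beta_{a,b}$, and let $\mu$ be the measure with density $|\nabla A_sf|$.
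Let $3Ks\le r\le2^b$, $B=B(x,r)$ and $B^\pm=B(x,r\pm2Ks)$.
Then for every $x$,
\begin{equation}\label{eq:F1}
\int_B|f-A_sf|\lesssim s\,\mu(B^+)+s\,\beta(B^+),
\end{equation}
and for almost every $x$,
\begin{equation}\label{eq:F2}
\mu(B)\lesssim r^d|V_r(x)|+\mu(B^+\setminus B^-)+\beta(B^+).
\end{equation}
\end{lemma}

\begin{proof}
Consider the cubes $R\in\D_a$ that meet $\overline B$.
The balls $B_R$ lie in $B^+$ and have bounded overlap.
Call a boundary cube $R$ \emph{short} if $\ell(\tp R)<2^b$, and \emph{long} otherwise.
Long cubes are crossed.
By Lemma \ref{lem:cover} and the second sum in \eqref{eq:beta}, every flat $R$ satisfies $|Z_R|\le s\beta(B_R)$.
By Fubini's theorem this gives
\begin{equation}\label{eq:fubini}
\int_Rs^{-d}\,\Hd(Z_R\cap\partial B(y,s))\intd y\lesssim\beta(B_R).
\end{equation}
We record the following facts.
\begin{itemize}
\item
If $R$ is pure, then $|A_sf-c_R|\lesssim s^{1-d}\beta(B_R)$ on $R$ and $\int_R|f-c_R|\le s\beta(B_R)$.
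By \eqref{eq:fubini} also $\mu(R)\lesssim\beta(B_R)$.
\item
If $R$ is short, then $\mu(R)\lesssim s^{d-1}\le\beta(B_R)$.
\item
If $R$ is long, then $s^{d-1}\lesssim\mu(B_R)$.
Indeed, $B_R$ contains a ball of radius $s$ on which $A_sf\ge3/4$ and another on which $A_sf\le1/4$, so the Poincar\'e inequality applies.
\end{itemize}
Summing over $R$ yields \eqref{eq:F1}.
If there is no long cube, it also yields \eqref{eq:F2}.

Suppose there is a long cube.
The ancestors in $\D_b$ of the long cubes are crossed and meet $\overline B$.
Let $R'$ be one of them and $e=\nu_{R'}$.
By Lemma \ref{lem:flat}(iv), all long cubes satisfy $|\nu_R-e|\le3\kappa$.
We apply Lemma \ref{lem:cone} with radius $s$ and \eqref{eq:fubini} on the long cubes, and the bound $\mu(R)\lesssim\beta(B_R)$ on the others.
With the divergence theorem we get
\[
\mu(B)\lesssim\Bigl|\int_B\nabla A_sf\Bigr|+\beta(B^+)
\lesssim r^d|V_r(x)|+\int_{\partial B}|f-A_sf|\intd\Hd+\beta(B^+).
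\]

We split the last integral according to the cubes $R$ that meet $\partial B$.
For these $B_R\subset B^+\setminus B^-$.
A long cube contributes $\lesssim\mu(B_R)$, and a short cube contributes $\lesssim\beta(B_R)$.
A pure cube contributes $\lesssim\beta(B_R)+\sum_S\ell(S)^{d-1}$, where $S$ runs through the rough cubes that cover $Z_R$ in Lemma \ref{lem:cover}(ii).
The ancestor in $\D_{b+1}$ of such an $S$ is not pure, by Lemma \ref{lem:flat}(ii) and since $R'$ is crossed.
Hence $s\le\ell^*(S)\le2^{b+1}$, and $\sum_S\ell(S)^{d-1}\le\beta(B_R)$ by the third sum in \eqref{eq:beta}.
This proves \eqref{eq:F2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:isolated}}

We rescale and translate so that $k=0$ and $z_W=0$.
Write
\[
\Lambda=\Lambda_m,\qquad
\eta=2^{-m}=\Lambda^{-40d},\qquad
\sigma=\Lambda^{10}\eta,\qquad
s=\eta^2,\qquad
\beta=\beta^{0,m}.
\]
Then $G_{0,m}=\eta^{d-1}$.
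We use without further mention that $\Lambda$ is large.
Since $Q$ is $m$-isolated,
\begin{equation}\label{eq:iso}
\beta(B(0,r))\lesssim\Lambda\eta^{d-1}r^d\qquad\text{for }r\ge1.
\end{equation}
It suffices to prove $|X_0|\lesssim\Lambda^{-1}$ for
\[
X_0\coloneqq\{x\in Q:\theta(x)\le\Lambda\eta^{d-1},\ p_W(x)\ge\Lambda^{-1}\}.
\]

\medskip\noindent
\textbf{Step 1: Normalizing the dilation.}
For $x\in X_0$ we have $0.4<|x|<1.1$.
The interval
\[
J(x)\coloneqq\{\rho:\bigl|\rho t(x)-|x|\bigr|\le\sqrt d\,\eta\}
\]
has logarithmic length $\lesssim\eta$ and satisfies $\pi(J(x))\ge\Lambda^{-1}$.
A maximal disjoint family of these intervals has at most $\Lambda$ members.
Hence $X_0$ is covered by at most $\Lambda$ sets $X\subset X_0$, for each of which there is a number $\rho_0$ with $|\rho_0t(x)-|x||\lesssim\eta$ on $X$.

Fix one such set $X$.
We will show that $|X|\lesssim\Lambda^{-2}$.
Dilating $T$ by $\rho_0$ and $\pi$ by $1/\rho_0$ does not change the radii $\rho t$, so we may assume that $\rho_0=1$.
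Then
\begin{equation}\label{eq:resonant}
\bigl|t(x)-|x|\bigr|\le\sigma,\qquad J(x)\subset(1/2,2)\qquad\text{for }x\in X.
\end{equation}
We cover $(0.4,1.1)$ by consecutive intervals $[\tau_0,\tau_0+\sigma)$.
For a unit vector $\omega$ we call $\{\tau\omega:\tau_0\le\tau<\tau_0+\sigma\}$ a \emph{segment}.
If $x,y\in X$ lie on one segment, then $|t(y)-|x||\le2\sigma$.

\medskip\noindent
\textbf{Step 2: The range $\rho\le\Lambda^{-10}$.}
Put $Y=Z_Q$.
On $B(0,10)$ we have $f=c_Q\pm1_Y$, with the plus sign if $Q$ is empty.
By Lemma \ref{lem:cover} and \eqref{eq:iso}, $Y$ is covered up to a null set by cubes $S$ with
\[
\sum_S\ell(S)^{d-1}\min\{1,\ell(S)/s\}\lesssim\Lambda\eta^{d-1}.
\]
In particular they all satisfy $\ell(S)\lesssim\Lambda\eta$.
Multiplying each term by $\max\{\ell(S),s\}$ turns it into $|S|$, and so
\begin{equation}\label{eq:volume}
|Y|\lesssim\Lambda^2\eta^d.
\end{equation}
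In the same way, the union $Y'$ of the cubes with $\ell(S)<\Lambda^{-5}\eta$ has measure $\lesssim\Lambda^{-4}\eta^d$.
The number of the other cubes is $\lesssim\Lambda^{1+5(d-1)}$.

We remove from $X$ all points within distance $2\Lambda^{-10}$ of these other cubes, and all points with $\sup_rA_r1_{Y'}>\Lambda^{-2}\eta^d$.
By the weak type $(1,1)$ inequality, the removed set has measure $\lesssim\Lambda^{-2}$.
For the remaining $x,y\in X$ and for $\rho\le\Lambda^{-10}$,
\begin{equation}\label{eq:small}
|A_{\rho t(y)}f(x)-c_Q|\le\Lambda^{-2}\eta^d.
\end{equation}

\medskip\noindent
\textbf{Step 3: The range $\Lambda^{-10}<\rho\le2$.}
Split $Y$ into $Y_0=Y\cap B(0,1/4)$ and $Y_1=Y\setminus Y_0$.
Set
\[
\Psi(x)\coloneqq\int_{\Lambda^{-10}<\rho\le2}\rho^{-d}\,
\Bigl|\bigl\{z\in Y_1:\bigl||z-x|-\rho|x|\bigr|\le5\sigma\bigr\}\Bigr|\intd\pi(\rho).
\]
Fix $z\in Y_1$, $\rho$ and $|x|\in(0.4,1.1)$.
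The condition in braces restricts $\langle x/|x|,z/|z|\rangle$ to an interval of length $\lesssim\sigma$.
The set of such directions $x/|x|$ has measure $\lesssim\sigma^{1/2}=\Lambda^{5-20d}$.
By \eqref{eq:volume},
\[
\int_{0.4<|x|<1.1}\Psi\lesssim\Lambda^{7-10d}\eta^d\le\Lambda^{-13}\eta^d.
\]
We remove from $X$ the points with $\Psi>\Lambda^{-2}\eta^d$, a set of measure $\lesssim\Lambda^{-2}$.
For remaining points $x,y$ on one segment, the symmetric difference of $B(x,\rho t(y))$ and $B(y,\rho t(y))$ lies in the annulus that defines $\Psi(x)$.
Therefore
\begin{equation}\label{eq:middle}
\int_{\Lambda^{-10}<\rho\le2}\bigl|A_{\rho t(y)}1_{Y_1}(x)-A_{\rho t(y)}1_{Y_1}(y)\bigr|\intd\pi(\rho)\lesssim\Lambda^{-2}\eta^d.
\end{equation}

For $y=|y|\omega\in X$ and $\tau\ge1/3$ define
\[
\psi_y(\tau)\coloneqq\int_{\Lambda^{-10}<\rho\le2}A_{\rho t(y)}1_{Y_0}(\tau\omega)\intd\pi(\rho).
\]
For $z\in Y_0$ the distance $|\tau\omega-z|$ is increasing in $\tau$ and at least $1/12$.
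Hence $\psi_y$ is nonincreasing, and $0\le\psi_y\lesssim\Lambda^2\eta^d$ by \eqref{eq:volume}.

Since $W$ is pure of the type opposite to $Q$, we have $|B(0,K\eta/4)\setminus Y_0|\le\delta\eta^d$.
Let $\rho\in J(y)$ and $r=\rho t(y)$.
The ball $B(-K\eta\omega/8,\eta)$ misses $B(y,r)$ and lies in $B(y-K\eta\omega,r)$.
The ball $B(K\eta\omega/8,\eta)$ lies in $B(y,r)$ and misses $B(y+K\eta\omega,r)$.
By \eqref{eq:resonant} and $\pi(J(y))\ge\Lambda^{-1}$ we conclude that
\begin{equation}\label{eq:step}
\bigl|\psi_y(|y|\pm K\eta)-\psi_y(|y|)\bigr|\gtrsim\Lambda^{-1}\eta^d
\qquad\text{for both signs.}
\end{equation}

\medskip\noindent
\textbf{Step 4: The range $\rho>2$.}
Let $\mu$ have density $|\nabla A_sf|$.
For a fixed direction $\omega$ put
\[
\Theta(\tau)\coloneqq\int_{2<\rho\le\eta^{-d}}\rho^{-d}\mu(B(\tau\omega,\rho\tau))\intd\pi(\rho),
\qquad1/3<\tau<2.
\]
The balls increase with $\tau$, so $\Theta$ is nondecreasing.
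Also $\Theta\lesssim1/s=\eta^{-2}$.
For a segment in direction $\omega$ put $\tau_\pm=\tau_0\pm7\sigma$ and $\Theta_\pm=\Theta(\tau_\pm)$.
Call the segment \emph{good} if
\begin{equation}\label{eq:good}
\Theta_+-\Theta_-\le\Lambda^{-13}(\Theta_-+\eta^{d-1}).
\end{equation}
The total increase of $\log(\Theta+\eta^{d-1})$ is $\lesssim\log(1/\eta)\lesssim\Lambda$, and the intervals $[\tau_-,\tau_+]$ have bounded overlap.
Hence at most $C\Lambda^{14}$ segments in each direction are not good.
We remove them from $X$, which costs a measure $\lesssim\Lambda^{14}\sigma\le\Lambda^{-2}$.

Now let $y\in X$ lie on a good segment, and let $x$ be any point of that segment.
For $2<\rho\le\eta^{-d}$ the triangle inequality and \eqref{eq:resonant} give
\begin{equation}\label{eq:nested}
B(\tau_-\omega,\rho\tau_-)\subset B(x,\rho t(y)\pm2Ks)\subset B(\tau_+\omega,\rho\tau_+).
\end{equation}
Moreover $3Ks\le\rho t(y)\le\eta^{-d-1}$, so Lemma \ref{lem:large} applies with the measure $\beta$.
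We use \eqref{eq:F2} at the point $y$, multiply by $\rho^{-d}$ and integrate.
With \eqref{eq:iso} and $\theta(y)\le\Lambda\eta^{d-1}$ we find
\[
\Theta_-\lesssim\Lambda\eta^{d-1}+(\Theta_+-\Theta_-).
\]
By \eqref{eq:good} this implies
\[
\Theta_+\lesssim\Lambda\eta^{d-1},
\qquad
\Theta_+-\Theta_-\lesssim\Lambda^{-12}\eta^{d-1}.
\]

The gradient of $A_r(A_sf)$ at $x$ is the average of $\nabla A_sf$ over $B(x,r)$.
By \eqref{eq:nested}, the function
\[
x\mapsto\int_{2<\rho\le\eta^{-d}}A_{\rho t(y)}(A_sf)(x)\intd\pi(\rho)
\]
therefore has a gradient of size $\lesssim\Theta_+$ on the segment, and this gradient oscillates by $\lesssim\Theta_+-\Theta_-$ there.
So the function differs from an affine one by $\lesssim\sigma\Lambda^{-12}\eta^{d-1}=\Lambda^{-2}\eta^d$.
By \eqref{eq:F1} and \eqref{eq:iso}, replacing $A_sf$ by $f$ changes it by $\lesssim s\Lambda\eta^{d-1}\le\Lambda^{-2}\eta^d$.
Finally, for $\rho>\eta^{-d}$ we have $|\nabla A_{\rho t(y)}f|\lesssim\eta^d$, so these averages oscillate by $\lesssim\sigma\eta^d\le\Lambda^{-2}\eta^d$ on the segment.
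Thus there are numbers $c'_y$ and $\alpha_y$ with $|\alpha_y|\lesssim\Lambda\eta^{d-1}$ such that, on the segment,
\begin{equation}\label{eq:far}
\int_{\rho>2}A_{\rho t(y)}f(x)\intd\pi(\rho)=c'_y+\alpha_y|x|+O(\Lambda^{-2}\eta^d).
\end{equation}

\medskip\noindent
\textbf{Step 5: Conclusion.}
We have removed a set of measure $\lesssim\Lambda^{-2}$ from $X$.
For remaining points $x,y$ on one segment, \eqref{eq:small}, \eqref{eq:middle} and \eqref{eq:far} give
\[
u_{t(y)}(x)=c_y+\alpha_y|x|\pm\psi_y(|x|)+O(\Lambda^{-2}\eta^d),
\]
where $c_y$ does not depend on $x$ and the sign depends only on $Q$.
Moreover $u_{t(x)}(x)\ge u_{t(y)}(x)$ by the definition of $t(x)$.
The error is much smaller than the step in \eqref{eq:step}.
So Lemma \ref{lem:line} applies on the segment, with
\[
\eps=c\Lambda^{-1}\eta^d,\quad
U=C\Lambda^2\eta^d,\quad
L=C\Lambda\eta^{d-1},\quad
w=K\eta,\quad
l=\Lambda^5\eta,\quad
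n=\Lambda^5.
\]
In the case of the minus sign we first reverse the orientation of the segment and replace $-\psi_y$ by $U-\psi_y$.
The lemma shows that the remaining points meet each segment in a set of length $\lesssim\Lambda^8\eta=\Lambda^{-2}\sigma$.
Integration in polar coordinates gives $|X|\lesssim\Lambda^{-2}$.
\qed

\section{Blow-ups and packing}\label{sec:packing}

It remains to prove Proposition \ref{prop:packing}.
We measure the cancellation in $D1_E$ from one scale to the next.

A \emph{node} of generation $k$ is a pair $v=(k,z_v)$ with $z_v\in2^k\Z^d$.
Put
\[
\phi_v(y)\coloneqq\prod_{i=1}^d\bigl(1-2^{-k}|y_i-(z_v)_i|\bigr)_+,
\qquad
\Omega_v\coloneqq\{\phi_v>0\}.
\]
The functions of one generation form a partition of unity.
For $n\ge1$ we have $\phi_v=\sum_w\phi_v(z_w)\phi_w$, where $w$ runs through generation $k-n$.
Define
\[
\xi_v\coloneqq\int\phi_v\intd D1_E=-\int_E\nabla\phi_v,
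\qquad
\Delta_v^n\coloneqq\sum_w\phi_v(z_w)|\xi_w|-|\xi_v|\ge0,
\qquad
\Delta_v\coloneqq\Delta_v^1.
\]
The sum of $\Delta_v$ over all nodes telescopes, so
\begin{equation}\label{eq:Delta}
\sum_v\Delta_v\le P(E).
\end{equation}
In the same way $\Delta^n_v=\sum_w\phi_v(z_w)\Delta_w$, where now $w$ runs through the generations $k-n+1,\dots,k$.
In particular $\Delta_v^n$ is nondecreasing in $n$.

\subsection{Rough cubes}

We show that in the absence of cancellation the blow-up is one-dimensional and monotone.
This is the classical argument behind De Giorgi's structure theorem, see \cite[Theorem 3.59]{AFP}.
For compactness we approximate $E$ by minimizers of the functional studied in \cite{CE}.

\begin{lemma}\label{lem:rough}
For every $\delta>0$ we have $\sum_{Q\text{ rough}}\ell(Q)^{d-1}\le C(d,\delta)P(E)$.
\end{lemma}

\begin{proof}
Let $E_k$ minimize $F\mapsto P(F)+2^{-k}|F\triangle E|$.
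A minimizer exists by compactness and lower semicontinuity, and the minimum $\mathfrak m_k$ lies in $[0,P(E)]$.
Using $E_k$ as a competitor for $\mathfrak m_{k+1}$ gives $2^{-k-1}|E_k\triangle E|\le\mathfrak m_k-\mathfrak m_{k+1}$.
Hence
\begin{equation}\label{eq:approx}
\sum_{k\in\Z}2^{-k}|E_k\triangle E|\le2P(E).
\end{equation}
Comparing $E_k$ with $E_k\setminus B$, for a ball $B\supset\overline{\Omega_v}$ of comparable size, gives $P(E_k;\Omega_v)\lesssim2^{k(d-1)}$ for nodes $v$ of generation $k$.

We claim that for every $\delta'>0$ there is an $n=n(d,\delta')$ such that, if $v$ has generation $k$ and
\begin{equation}\label{eq:criterion}
2^{-k}|(E_k\triangle E)\cap\Omega_v|+\Delta_v^n\le2^{k(d-1)}/n,
\end{equation}
then $|(E\triangle H)\cap\Omega_v|\le\delta'2^{kd}$ for some half-space $H$.
Suppose not.
After rescaling to $v=(0,0)$ we obtain a counterexample $E^n$ for every $n$.
These sets are within $1/n$ in $L^1(\Omega_v)$ of sets with uniformly bounded perimeter in $\Omega_v$.
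So a subsequence converges in $L^1(\Omega_v)$ to a set $E^\infty$ of finite perimeter in $\Omega_v$.

The vectors $\xi_w$ with $z_w\in\Omega_v$ and generation at most $0$ converge as well.
Hence $\Delta_v^j=0$ for $E^\infty$ and every $j$.
By the case of equality in the triangle inequality, all these $\xi_w$ are nonnegative multiples of one unit vector $\nu$.
Every nonnegative $\zeta\in C_c(\Omega_v)$ is the uniform limit of its interpolants $\sum_w\zeta(z_w)\phi_w$.
It follows that $D1_{E^\infty}=\nu|D1_{E^\infty}|$ in $\Omega_v$.
As $\Omega_v$ is convex, $1_{E^\infty}(y)$ is a nondecreasing function of $\langle y,\nu\rangle$ there.
So $E^\infty$ agrees in $\Omega_v$ with a half-space, whose boundary may miss $\Omega_v$.
This is a contradiction and proves the claim.

Fix $p\in\N$ with $2^p\ge4K$, and take $\delta'=2^{-pd}\delta$.
For a rough $Q\in\D_{k-p}$ let $v$ be a node of generation $k$ closest to $z_Q$.
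Then $B_Q\subset\Omega_v$, so \eqref{eq:criterion} fails.
Each node is chosen boundedly many times.
Summing the reverse of \eqref{eq:criterion} and using \eqref{eq:Delta} and \eqref{eq:approx} proves the lemma.
\end{proof}

\subsection{Turning cubes}

In this subsection the implicit constants do not depend on $\delta$.

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Fix a crossed top $S$ and a finite family $\mathcal T$ of turning cubes $Q$ with $\tp\hat Q=S$.
For each node put
\[
\chi_v\coloneqq|\xi_v|-\langle\xi_v,\nu_S\rangle\ge0.
\]
Call $v$ a \emph{parent} of $w$ if its generation is larger by one and $\phi_v(z_w)>0$.
In that case $\Omega_w\subset\Omega_v$.
Since $\xi_v=\sum_w\phi_v(z_w)\xi_w$, we have
\begin{equation}\label{eq:chi}
\Delta_v=\sum_{w:\ v\text{ is a parent of }w}\phi_v(z_w)\chi_w-\chi_v.
\end{equation}
If $R\in\D_k$ is flat and $v$ is a node of generation $k$ with $\Omega_v\subset B_R$, then
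\begin{equation}\label{eq:xi}
\xi_v=\nu_R\int_{\partial H_R}\phi_v\intd\Hd+O(\delta2^{k(d-1)}).
\end{equation}

For $Q\in\mathcal T$ let $v(Q)$ be a node of the same generation closest to some point of $\partial H_Q\cap\frac14B_Q$.
Then $\Omega_{v(Q)}\subset B_Q$, and the integral in \eqref{eq:xi} is $\gtrsim\ell(Q)^{d-1}$.
Since $|\nu_Q-\nu_S|>\kappa$, we get $\chi_{v(Q)}\gtrsim\ell(Q)^{d-1}$ for small $\delta$.
Each node is chosen boundedly many times.

Let $Q,Q'\in\mathcal T$ with $\ell(Q')<\ell(Q)$.
The ancestor of $Q'$ of side $\ell(Q)$ has top $S$ and is different from $S$.
By the construction of the tops, its center is further than $3K\ell(Q)$ from $z_Q$.
Hence $B_Q\cap B_{Q'}=\emptyset$, and no chosen node is an ancestor of another one.

Let $\mathcal V$ be the set of chosen nodes, and let $\mathcal R(S)$ be the set of their strict ancestors up to the generation of $S$.
These two sets are disjoint.
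If $w\in\mathcal V\cup\mathcal R(S)$ lies below the generation of $S$, then all parents $v$ of $w$ belong to $\mathcal R(S)$, and their weights $\phi_v(z_w)$ sum to $1$.
Summing \eqref{eq:chi} over $\mathcal R(S)$ therefore gives
\[
\sum_{w\in\mathcal V}\chi_w\le\sum_{v\in\mathcal R(S)}\Delta_v+\sum_{\substack{v\in\mathcal R(S)\\ \text{in the generation of }S}}\chi_v.
\]
If $v\in\mathcal R(S)$ is an ancestor of $v(Q)$, then $\Omega_v\subset B_R$ for the cube $R\supset Q$ in the generation of $v$, and $\tp R=S$.
This has two consequences.
First, each node belongs to $\mathcal R(S)$ for boundedly many $S$.
Second, the last sum has boundedly many terms, and each is $\lesssim\delta\ell(S)^{d-1}$ by \eqref{eq:xi}.
Thus
\begin{equation}\label{eq:turning}
\sum_{Q\in\mathcal T}\ell(Q)^{d-1}\lesssim\delta\,\ell(S)^{d-1}+\sum_{v\in\mathcal R(S)}\Delta_v.
\end{equation}

Let $\Sigma_k$ be the sum of $\ell(S)^{d-1}$ over the tops of side at least $2^k$.
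It is finite by Lemma \ref{lem:flat}(i).
The parent of a crossed cube is not pure.
Hence every top is rough, or is a child of a rough cube, or has its center within $3K\ell(Q)$ of the center of a turning cube $Q$ of the same side.
Lemma \ref{lem:rough}, \eqref{eq:turning} and \eqref{eq:Delta} now give
\[
\Sigma_k\le C(d,\delta)P(E)+C(d)\,\delta\,\Sigma_k.
\]
We choose $\delta$ with $C(d)\delta\le1/2$ and let $k\to-\infty$.
\end{proof}

\end{document}
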